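\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\dif}{\mathop{}\!\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\MP}{\mathcal{P}}
\newcommand{\fm}{\mathfrak{m}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The largest error term allowed by a zero-free region]{On the largest error term in the prime number theorem allowed by a zero-free region}
\author{Claude}
\date{Autonomous unpublished manuscript}
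\subjclass[2020]{Primary 11N80; Secondary 11M26, 11M41, 11N05}

\begin{abstract}
For Beurling number systems with $N(x)=Ax+O(x^\theta)$, we show that any zero-free region $\sigma>1-f(\log|t|)$ with $f\to0$ gives $\psi(x)-x\ll x\e^{-\omega_\theta(x)}$, where $\omega_\theta$ is an explicit modification of the Ingham--Pintz function. For smooth $f$ we save a further factor, using cancellation between zeros. This improves a theorem of Broucke (2025). Examples built from cones over finite fields, which are systems in the extended sense, show that the bound is sharp up to a power of $\log x$. For $f(u)\ll u^{-1/2}$ it is sharp up to a power of $\log\log x$. If $f(u)=o(u^{-1/2})$ and $\theta>1/2$, the examples can be taken discrete.
\end{abstract}
\maketitle

\section{Introduction}
Ingham \cite{In} asked which error term in the prime number theorem (PNT) follows from the hypothesis
\begin{equation}\label{Z}
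\zeta(s)\neq0\quad\text{for }\sigma>1-f(\log|t|),\quad |t|\ge t_0.
\end{equation}
One zero on the boundary of this region, at height $\e^u$, perturbs $\psi(x)$ by about $x\exp(-f(u)\log x-u)$. This leads to the function
\[
\omega(x)=\inf_{u\ge1}\bigl(f(u)\log x+u\bigr).
\]
We write $u_0=u_0(x)$ for the minimizing $u$. Pintz \cite{Pi} proved $\psi(x)-x\ll x\e^{-(1-\eps)\omega(x)}$ for the ordinary primes. Johnston \cite{Jo} replaced $\eps$ by an explicit function, and Bellotti \cite{Be} removed it for the Vinogradov--Korobov region. R\'ev\'esz \cite{Re24} extended Pintz's theorem to Beurling number systems with
\begin{equation}\label{A}
N(x)=Ax+O(x^\theta),\qquad A>0,\quad 0\le\theta<1.
\end{equation}
In that setting many zeros can act together. The best earlier bound we know of is the following.

\begin{theorem}[Broucke {\cite[Theorem 1.5]{Br}}]\label{old}
Assume \eqref{Z} and \eqref{A}. Let $f$ be eventually $C^1$, decreasing and strictly convex, and either regularly varying of index in $[-1,0)$, or slowly varying subject to two technical conditions. Then for every $\delta>0$,
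\[
\psi(x)-x\ll_\delta x\exp\Bigl(-\omega(x)+\bigl(\tfrac4{1-\theta}+\delta\bigr)f(u_0)u_0\Bigr)\omega(x)^9.
\]
\end{theorem}

Extending the construction of Diamond, Montgomery, and Vorhauer \cite{DMV}, Broucke also gave examples, with error $O(x^{1/2+\eps})$ in \eqref{A}, that attain this bound with $1-\delta$ in place of $\frac4{1-\theta}+\delta$ and without the last factor. In this paper we determine the exponent of the largest possible error term up to $O(\log\log x)$. For regions with $f(u)\ll u^{-1/2}$ we also find the correct replacement for $\omega(x)^9$.

\subsection{Beurling number systems}
A \emph{system in the extended sense} consists of a non-decreasing right-continuous function $\Pi$ on $[1,\infty)$ with $\Pi(1)=0$, and the function $N$ given by $\dif N=\exp^*(\dif\Pi)$, the exponential being taken with respect to multiplicative convolution. One sets
\[
\zeta(s)=\int_{1^-}^\infty x^{-s}\dif N(x)=\exp\int_1^\infty x^{-s}\dif\Pi(x),\qquad \psi(x)=\int_1^x\log y\dif\Pi(y).
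\]
The system is \emph{discrete} if $\Pi(x)=\sum_{p_j^k\le x}1/k$ for a sequence $1<p_1\le p_2\le\dotsb$ tending to infinity; see \cite{DZ}. Below, ``system'' includes both kinds.

\subsection{Statement of the results}
Throughout, $f:[1,\infty)\to(0,\frac{1-\theta}2]$ tends to $0$. We put
\[
\kappa(\eta)=\frac{4\eta}{1-\theta+2\eta},\qquad \omega_\theta(x)=\inf_{u\ge1}\Bigl(f(u)\log x+\bigl(1-\kappa(f(u))\bigr)u\Bigr).
\]
We call $f$ \emph{regular} if it is non-increasing, eventually $C^2$ with $f'<0$, and
\[
uf(u)\gg1,\qquad \frac{uf''(u)}{f'(u)}\to-1-\alpha\quad\text{for some }\alpha\in[0,1].
\]
Examples are $u^{-\alpha}$ with $\alpha>0$, $u^{-2/3}(\log u)^{-1/3}$, and $1/\log u$, for large $u$. For regular $f$ and large $x$, the infimum is attained at a unique point $u_\theta=u_\theta(x)\sim u_0(x)$. We write $\lambda(x)=u_\theta f(u_\theta)\sim u_0f(u_0)$.

\begin{theorem}\label{upper}
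If a system satisfies \eqref{Z} and \eqref{A}, then
\begin{equation}\label{U1}
\psi(x)-x\ll x\e^{-\omega_\theta(x)}.
\end{equation}
If $f$ is regular, then moreover
\begin{equation}\label{U2}
\psi(x)-x\ll x\e^{-\omega_\theta(x)}\lambda(x)^{-2+2\kappa(f(u_\theta))}.
\end{equation}
\end{theorem}

Already \eqref{U1}, which needs no smoothness or monotonicity, implies Theorem \ref{old} without the factor $\omega(x)^9$ (Subsection \ref{sub:omega}). For regular $f$ one has
\begin{equation}\label{expansion}
\omega_\theta(x)=\omega(x)-\frac{4}{1-\theta}f(u_0)u_0+\Bigl(\frac{8\alpha(3-\alpha)}{(1+\alpha)(1-\theta)^2}+o(1)\Bigr)f(u_0)^2u_0.
\end{equation}
In particular, if $f$ is regular and $f(u)\ll u^{-1/2}$, then \eqref{U2} reads
\begin{equation}\label{U3}
\psi(x)-x\ll x\exp\Bigl(-\omega(x)+\frac4{1-\theta}f(u_0)u_0\Bigr)\bigl(f(u_0)u_0\bigr)^{-2}.
\end{equation}
For $f(u)=a/u$ this is $O(x\e^{-2\sqrt{a\log x}})$, the order attained in \cite{DMV}. Our second theorem covers wider regions.

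\begin{theorem}\label{lower}
Let $0\le\theta<1$, and let $f$ be regular with $uf(u)\ge2\log_2u$ for large $u$.
\begin{enumerate}
\item There is a system satisfying \eqref{Z}, \eqref{A}, and
\[
\psi(x)-x=\Omega_\pm\bigl(x\e^{-\omega_\theta(x)}(\lambda(x)\log_2x)^{-3}\bigr).
\]
\item If $f(u)\ll u^{-1/2}$, there is a system satisfying \eqref{Z}, \eqref{A}, and
\[
\psi(x)-x=\Omega_\pm\bigl(x\e^{-\omega_\theta(x)}(\lambda(x)\log_2x)^{-2}\bigr).
\]
\item If $f(u)=o(u^{-1/2})$ and $\theta>1/2$, the system in \textup{(2)} can be chosen discrete.
\end{enumerate}
\end{theorem}

Thus the largest error term is $x\e^{-\omega_\theta(x)}(\log x)^{O(1)}$ for all these $f$, and \eqref{U3} is sharp up to the factor $(\log_2x)^2$. For instance, if $f(u)=u^{-\alpha}$ with $1/2\le\alpha<1$, then
\[
\psi(x)-x\ll x\exp\Bigl(-\omega(x)+\frac4{1-\theta}(\alpha\log x)^{\frac{1-\alpha}{1+\alpha}}\Bigr)(\log x)^{-2\frac{1-\alpha}{1+\alpha}},
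\]
and the exponent of the last factor cannot be lowered.

We do not obtain the exact order of magnitude. Besides the powers of $\log_2x$, a gap of about one factor $\lambda(x)$ remains for regions wider than $u^{-1/2}$. Outside case (3), our examples are systems in the extended sense only.

\subsection{Outline of the paper}
Section \ref{sec:prelim} collects preliminary facts. In Section \ref{sec:structure} we show that near most zeros close to the $1$-line, $\zeta$ is a non-vanishing factor times approximately $1+E$, where $E$ is a sum over primes of one size. This yields a zero-density estimate. It also forces these zeros to lie locally in arithmetic progressions, which produces the cancellation needed for \eqref{U2} in Section \ref{sec:upper}. In Section \ref{sec:cones} we construct the trigonometric polynomials used in Section \ref{sec:lower} to prove Theorem \ref{lower}.

\subsection{Notations}
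We write $s=\sigma+\I t$, and $\rho=\beta+\I\gamma$ for zeros, which are counted with multiplicity. Further, $\tau=1-\theta$, $\eta_0=\tau/100$, $\log_2=\log\log$, and $\hat g(t)=\int g(w)\e^{-\I tw}\dif w$. The symbol $\E$ denotes an average. In Sections \ref{sec:prelim}--\ref{sec:upper}, constants may depend on $f$ and on the system.

\section{Preliminaries}\label{sec:prelim}
\subsection{The function $\omega_\theta$}\label{sub:omega}
Write $v=\log x$ and $H(\eta,u)=\eta v+(1-\kappa(\eta))u$. As $f\to0$, we have $\omega_\theta(x)=o(v)$.

Let $f$ be regular. Then $|f'|$ is regularly varying of index $-1-\alpha$, and $uf'(u)/f(u)\to-\alpha$ by Karamata's theorem \cite[\S1.5]{BGT}. In particular $uf'(u)\to0$. Differentiation gives
\[
\frac{\dif}{\dif u}H(f(u),u)=|f'(u)|\bigl(v_\theta(u)-v\bigr),\qquad v_\theta(u)=\frac{1-\kappa(f(u))}{|f'(u)|}+u\kappa'(f(u)).
\]
Here $v_\theta(u)\sim1/|f'(u)|$ and $v_\theta'(u)\sim(1+\alpha)v_\theta(u)/u$. Hence for large $x$ the minimizer $u_\theta$ is determined by $v_\theta(u_\theta)=v$, it satisfies $u_\theta\sim u_0$, and
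\begin{equation}\label{quadratic}
H(f(u),u)-\omega_\theta(x)\gg\min\bigl((u-u_\theta)^2/u_\theta,\,u_\theta\bigr).
\end{equation}
For $u\sim u_0$, the function $f(u)v+u$ has second derivative $\sim(1+\alpha)/u_0$, and $\kappa(f(u))u$ has derivative $(4(1-\alpha)/\tau+o(1))f(u_0)$. Together with $\kappa(\eta)=4\eta/\tau-8\eta^2/\tau^2+O(\eta^3)$, this gives \eqref{expansion}.

Now let $f$ be as in Theorem \ref{old}, and fix $\eps>0$. By \cite[Lemma 2.1]{Br} and convexity, $f(u)v+u-\omega(x)\gg u+u_0$ when $|u-u_0|\ge\eps u_0$. Since $\kappa(f(u))u\le4uf(u)/\tau=o(u+u_0)$, it follows that $\omega_\theta(x)\ge\omega(x)-(4/\tau+o(1))f(u_0)u_0$. So \eqref{U1} contains Theorem \ref{old}.

\subsection{Classical facts}
Partial summation in \eqref{A} gives, for $X\ge1$ and $1-\tau/2\le\sigma\le2$,
\begin{equation}\label{trunc}
\zeta(s)=\int_{1^-}^Xy^{-s}\dif N(y)+\frac{AX^{1-s}}{s-1}+O(|s|X^{\theta-\sigma}).
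\end{equation}
Landau's local method \cite[\S\S3.9--3.10]{Ti} uses only the resulting polynomial bound and the positivity of $\dif\Pi$. It therefore gives the following for every system with \eqref{A}; see \cite{Re21} for the discrete case.
\begin{itemize}
\item[(F1)] Zeros satisfy $1-\beta\gg1/\log(|\gamma|+2)$, and the PNT holds. In particular, $\Pi(x)\ll x/\log x$.
\item[(F2)] For $0<r\le4\eta_0$, there are $O(1+r\log(|t|+2))$ zeros with $\beta\ge1-r$ and $|\gamma-t|\le r$.
\item[(F3)] We have $\displaystyle\int_1^x\psi(y)\dif y=\frac{x^2}2-\sum_{\beta\ge1-\eta_0}\frac{x^{\rho+1}}{\rho(\rho+1)}+O(x^{2-\eta_0/2})$.
\end{itemize}
For (F3), one moves the Perron integral to a broken line in $1-\eta_0\le\sigma\le1-\eta_0/2$ on which $\zeta'/\zeta\ll\log^2(|t|+2)$.

\subsection{A sieve bound and a mean value bound}
Let $\mu$ and $\nu$ be the images of $\dif\Pi(x)/x$ and $\dif N(x)/x$ under $w=\log x$. From now on convolution is additive, so that $\nu=\exp^*\mu$ and $\zeta(1+z)=\int\e^{-zw}\dif\nu(w)$. We have
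\begin{equation}\label{munu}
\mu([w,w+1])\ll\frac1{1+w}\quad(w\ge0),\qquad \nu([w,w+h])=Ah+O(\e^{-\tau w})\quad(w\in\mathbb R,\ 0<h\le1).
\end{equation}
Let $\nu_y=\exp^*(\mu|_{(y,\infty)})$. The next lemma is Selberg's sieve with smooth weights, as in \cite[Appendix D]{GT}.

\begin{lemma}\label{sieve}
For $y\ge1$, $w\ge0$ and $0<h\le1$, we have $\nu_y([w,w+h])\ll h/y+\e^{3y-\tau w}$.
\end{lemma}
\begin{proof}
Let $J=[w,w+h]$. Fix a real smooth $\varphi$ supported in $[-1,1]$ with $\varphi(0)=1$. The sum $\sum_{S\subset\{1,\dots,k\}}(-1)^{|S|}\varphi(\sum_{i\in S}w_i/y)$ equals $1$ if all $w_i>y$. Integrate its square against $\mu^{\otimes k}/k!$ over $w_1+\dots+w_k\in J$, and sum over $k$. A pair $S,S'$ splits the indices into four classes, so with $\nu^-=\exp^*(-\mu)$ we get
\[
\nu_y(J)\le\iiint\varphi\Bigl(\frac{a+c}y\Bigr)\varphi\Bigl(\frac{b+c}y\Bigr)\nu(J-a-b-c)\dif\nu^-(a)\dif\nu^-(b)\dif\nu(c).
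\]
Insert \eqref{munu}. As $|\nu^-|\le\nu$, the error is $\ll y^3\e^{2y-\tau w}$. Write $\varphi(a)=\int\tilde\varphi(\xi)\e^{-(1+\I\xi)a}\dif\xi$ with $\tilde\varphi$ rapidly decreasing. The main term becomes
\[
Ah\iint\tilde\varphi(\xi)\tilde\varphi(\xi')\frac{\zeta(1+z+z')}{\zeta(1+z)\zeta(1+z')}\dif\xi\dif\xi',\qquad z=\frac{1+\I\xi}y,\quad z'=\frac{1+\I\xi'}y.
\]
The numerator is $O(y)$. Also $1/\zeta(1+z)$ is $O(|z|)$ for small $z$ and $O(y)$ always, hence $O((1+|\xi|)^2/y)$. So the main term is $O(h/y)$.
\end{proof}

Gallagher's lemma \cite[Lemma 1]{Ga} gives, for any finite complex measure $\varsigma$,
\begin{equation}\label{gall}
\int_{-2T}^{2T}\Bigl|\int\e^{-\I tw}\dif\varsigma(w)\Bigr|^2\dif t\ll T\int|\varsigma|\bigl([w-\tfrac1T,w+\tfrac1T]\bigr)\dif|\varsigma|(w).
\end{equation}

\section{The zeta function near the $1$-line}\label{sec:structure}
Let $0<\eta\le\eta_0$ and $T\ge2$, and put
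\begin{equation}\label{par}
L=\frac{\log T}\tau,\quad \Lambda=\eta L,\quad \ell=\frac{\log(T\Lambda^2)}{\tau+2\eta}+\frac1\eta,\quad M=\frac{\e^{4\eta\ell}}{\Lambda^2}=\e^4\,T^{\kappa(\eta)}\Lambda^{2\kappa(\eta)-2}.
\end{equation}
We assume that $\Lambda\ge\Lambda_0$, a large constant. Then $0.98L\le\ell\le1.01L$ and $M\ge\e^{3.9\Lambda}$. Define
\begin{gather*}
\Sigma(z)=\int_{[0,2L/3]}\e^{-zw}\dif\mu(w),\qquad E(z)=\int_{(2L/3,4L/3]}\e^{-zw}\dif\mu(w),\\
G(z)=\e^{\ell(z+\eta)}\bigl(\zeta(1+z)\e^{-\Sigma(z)}-1\bigr).
\end{gather*}
Cover $[2,T]$ by consecutive intervals $I$ of length $\eta$, and let
\[
R_I=\{z:|\Re z+\eta|\le\eta/2000,\ \dist(\Im z,I)\le\eta\}.
\]

\begin{proposition}\label{large}
For $1\le V\le\e^{\Lambda/200}$, there are $O(M/(\Lambda V^2))$ intervals $I$ with $\max_{R_I}|G|\ge V$.
\end{proposition}
\begin{proof}
Let $Q_I=\{z:-1.05\eta\le\Re z\le\eta,\ \dist(\Im z,I)\le10^4\eta\}$. Let $\mathcal E_I$ be the maximum of $|\e^{\ell(z+\eta)}E(z)|$ over the part of $Q_I$ with $\Re z\le-0.95\eta$. Integrals in $t$ in Steps 1 and 2 are over $|t|\le2T$.

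\emph{Step 1: large values of $E$.} Split $E=E_1+E_2$ according as $w\le\ell$ or $w>\ell$. Let $z=-\xi+\I t$ with $0.9\eta\le\xi\le1.1\eta$.

The function $E_1^2$ is the Fourier transform, in $t$, of a measure of mass $\ll\e^{2\xi\ell}/\Lambda^2$. This measure lives on $w\ge4L/3$ and is at most $2\e^{2\xi\ell}\nu_y$ with $y=\tau L/100$. By Lemma \ref{sieve} and \eqref{gall}, $\int|E_1|^4\dif t\ll\e^{4\xi\ell}/(L\Lambda^2)$.

For $w\ge\ell$ we claim that $T\mu([w-\frac1T,w+\frac1T])\ll T\e^{-\tau w}+\eta\Lambda$. If $\eta\Lambda\ge\tau/8$, this follows from $\mu\le\nu$. Otherwise $\ell\ge L+3/(4\eta)$, and we apply Lemma \ref{sieve} with $y=\tau/(8\eta)$. Hence
\[
\int|E_2|^2\dif t\ll\bigl(T\e^{-(\tau-2\xi)\ell}+\Lambda\e^{8\xi L/3}\bigr)/L.
\]
Since $T\e^{-(\tau-2\eta)\ell}\le M$, we obtain
\[
\int\bigl(|\e^{\ell(z+\eta)}E_1(z)|^4+|\e^{\ell(z+\eta)}E_2(z)|^2\bigr)\dif t\ll M/L.
\]
Subharmonicity on discs of radius $\eta/20$ now gives
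\begin{equation}\label{Elarge}
\#\{I:\mathcal E_I\ge V\}\ll M/(\Lambda V^2)\qquad(V\ge1/2).
\end{equation}

\emph{Step 2: $\Sigma$ is usually almost constant.} We show that $|\Sigma'|\le10^{-8}L$ on $Q_I$ for all but $O(\e^{3.7\Lambda})$ intervals. The range $w\le2/\eta$ contributes $O(L/\Lambda)$ to $\Sigma'$. Cover the remainder by the pieces $(y,1.05y]$, where $y=\frac23L\cdot1.05^{-i}\ge1/\eta$ and $i\ge1$.

For one piece, let $S(z)$ be the integral of $w\e^{-zw}\dif\mu(w)$ over it, and let $k=\lceil1.05L/y\rceil$. Then $y\le2.1L/k$ and $1.05ky\le1.66L$. The $k$-th convolution power of $\mu|_{(y,1.05y]}$ has mass at most $C^k$ and lives on $w\ge1.05L$. It is at most $k!\,\nu_{y'}$ with $y'=\min(y,\tau L/100)$. Lemma \ref{sieve} and \eqref{gall} give, for $\Re z\ge-1.1\eta$,
\[
\int|S(z)|^{2k}\dif t\ll(1.05y)^{2k}\e^{2.2\cdot1.66\Lambda}C^kk!\,\frac kL\ll(C'L)^{2k}k^{-k}\frac{\e^{3.7\Lambda}}L.
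\]
By subharmonicity, $\max_{Q_I}|S|>\eps Lk^{-1/4}$ holds for $O((C'/\eps)^{2k}k^{-k/2}\e^{3.7\Lambda})$ intervals. As $k$ grows geometrically with $i$, both $\sum_ik^{-1/4}$ and $\sum_i(C'/\eps)^{2k}k^{-k/2}$ are bounded. Fixing $\eps$ small proves the claim.

\emph{Step 3: approximating $\zeta$.} Discard the exceptional intervals of Step 2 and those with $\mathcal E_I>\e^{\Lambda/200}$. There are $O(M\e^{-\Lambda/100}/\Lambda)$ of these. We show that for the other $I$ and all $z\in R_I$,
\begin{equation}\label{approx}
\zeta(1+z)\e^{-\Sigma(z)}=1+E(z)+O(\e^{-\Lambda/1000}).
\end{equation}
This gives $\max_{R_I}|G|\le\mathcal E_I+1/2$, so the proposition then follows from \eqref{Elarge}.

Let $m=\lceil\Lambda\rceil$. Let $X$ be $7L/6$ plus the sum of $m$ independent random variables uniform on $[0,L/(6m)]$. The function $\Phi(z)=\E\,\e^{zX}$ satisfies
\[
|\Phi(z)|\le\max\bigl(\e^{7L\Re z/6},\e^{4L\Re z/3}\bigr)\min(1,13\eta/|z|)^m.
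\]
On $[0,4L/3]$, the measure $\nu$ agrees with the measure whose Laplace transform is $\e^\Sigma(1+E)$. Therefore
\begin{equation}\label{perron}
\E\int_{[0,X)}\e^{-zw}\dif\nu(w)=\frac1{2\pi\I}\int_{\Re z'=\eta}\e^{\Sigma(z')}\bigl(1+E(z')\bigr)\frac{\Phi(z'-z)}{z'-z}\dif z'.
\end{equation}
By \eqref{trunc}, the left side is
\[
\zeta(1+z)-A\Phi(-z)/z+O(T^{-1/8})=\zeta(1+z)+O(\eta\e^{-\Lambda/2}).
\]
By Step 2, $\Sigma$ varies by at most $\Lambda/1000$ on $Q_I$. Comparison with the right edge of $Q_I$ gives $|\e^{-\Sigma(z)}|\le\e^{\Lambda/1000}\zeta(1+\eta)\ll\e^{\Lambda/1000}/\eta$. So the error above is acceptable.

On the right of \eqref{perron}, replace the right edge of $Q_I$ by its three other edges. The residue is $\e^{\Sigma(z)}(1+E(z))$. We estimate the remaining integrals after dividing by $\e^{\Sigma(z)}$.

On the left edge, $|1+E|\ll\e^{0.0555\Lambda}$ and $|\Phi|\le\e^{-0.0577\Lambda}$. This edge contributes $O(\e^{-\Lambda/1000})$. On the rest of the contour,
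\[
|z'-z|\ge9999\eta,\qquad |1+E|\ll\e^{1.4\Lambda},\qquad |\Phi|\le\e^{2.7\Lambda}(13\eta/|z'-z|)^m.
\]
Moreover $|\e^{\Sigma(z')-\Sigma(z)}|\le\e^{\Lambda/1000}(|z'-z|/\eta)^{O(1)}$ there, because \eqref{munu} gives
\[
|\Sigma(\eta+\I t')-\Sigma(\eta+\I t)|\le\int\min(2,|t-t'|w)\e^{-\eta w}\dif\mu(w)\ll\log(2+|t-t'|/\eta).
\]
This part contributes $O(\e^{-\Lambda})$, which proves \eqref{approx}.
\end{proof}

We shall use the following form of Broucke's density estimate \cite{Br24}. His estimate has the same power of $T$ and the factor $(\log T)^9$.

\begin{corollary}\label{density}
For $0<\eta\le\eta_0$ and $T\ge2$, the number of zeros with $\beta\ge1-\eta$ and $|\gamma|\le T$ is $O\bigl(T^{\kappa(\eta)}(2+\eta\log T)^{2\kappa(\eta)-2}\bigr)$.
\end{corollary}
\begin{proof}
Zeros with $0.9995\eta\le1-\beta\le\eta$ have $|G(\rho-1)|\ge1$. If $\Lambda\ge\Lambda_0$, there are $O(M)$ of them up to height $T$, by Proposition \ref{large} and (F2). If $\Lambda<\Lambda_0$, increasing $T$ shows that there are $O(1)$.

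Apply this with $0.9995^i\eta$ in place of $\eta$, for $i\ge0$. The bounds decrease geometrically while $\Lambda\ge\Lambda_0$. By (F1), only $O(1)$ of the subsequent strips contain zeros.
\end{proof}

\section{Proof of Theorem \ref{upper}}\label{sec:upper}
\subsection{The general bound}
By Corollary \ref{density}, $\sum_{\beta\ge1-\eta_0}|\rho|^{-1/2}$ converges. Take differences of (F3) with step $\pm h$, where $h=x^{1-\eta_0/4}$. Since $\psi$ is monotone and $(y^\rho-x^\rho)/\rho\ll(hx/|\rho|)^{1/2}$ for $|y-x|\le h$, we find
\begin{equation}\label{explicit}
\psi(x)=x-\sum_{\beta\ge1-\eta_0}\frac{x^\rho}\rho+O(x^{1-\eta_0/8}).
\end{equation}
For a zero $\rho$, write $\eta_\rho=1-\beta$, $u_\rho=\log|\gamma|$, and $H_\rho=H(\eta_\rho,u_\rho)$. The zeros of bounded height and those with $u_\rho>\tau v/8$ contribute $O(x^{1-\eps})$ for some $\eps>0$, and we discard them. For $u\le\tau v/8$ we have $\partial H/\partial\eta\ge v/2$. So \eqref{Z} gives
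\begin{equation}\label{Hrho}
H_\rho\ge H(f(u_\rho),u_\rho)+\bigl(\eta_\rho-f(u_\rho)\bigr)v/2\ge\omega_\theta(x),\qquad \Bigl|\frac{x^{\rho-1}}\rho\Bigr|\le\e^{-H_\rho-\kappa(\eta_\rho)u_\rho}.
\end{equation}

Let $r\ge0$ be an integer, and let $Y=\omega_\theta(x)+r+1$. We say that $\rho$ has \emph{level} $r$ if $Y-1\le H_\rho<Y$. If such a zero exists, then $u_\rho\le Y\le2v$ and $\eta_\rho\le2Y/v$. Group these zeros into cells, according to the side of $Y/2$ on which $u_\rho$ lies and the integer part $i$ of $(Y/v)\min(u_\rho,Y-u_\rho)$.

Within a cell, $u_\rho$ varies by at most $v/Y$. Hence $\eta_\rho$ varies by $O(1/v+1/Y)$, and $\kappa(\eta_\rho)u_\rho$ by $O(1)$. Let $\eta^*$ and $u^*$ be the maxima of $\eta_\rho$ and $u_\rho$ over the cell. Corollary \ref{density} shows that the cell contributes
\begin{equation}\label{cell}
\ll\e^{-\omega_\theta(x)-r}(2+\eta^*u^*)^{2\kappa(\eta^*)-2}
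\end{equation}
to $\sum|x^{\rho-1}/\rho|$. From $\eta_\rho v\ge Y-1-u_\rho$ we get $\eta^*u^*\ge i/2-1$. As $\kappa(\eta^*)\le1/25$, the sum of \eqref{cell} over $i$ converges. So level $r$ contributes $O(\e^{-\omega_\theta(x)-r})$, and \eqref{U1} follows.

\subsection{Narrow regions}
From now on $f$ is regular. Write $U=u_\theta(x)$, $\eta_*=f(U)$, and $\lambda=\eta_*U$. By the above, the levels $r\gg U^{1/3}$ are negligible in \eqref{U2}.

Suppose that $\eta_*^2U\le1$, and let $r\le U^{1/3}$. Zeros of level $r$ have $u_\rho=U+O(\sqrt{(r+1)U})$, by \eqref{quadratic} and \eqref{Hrho}. Since $U/v\sim U|f'(U)|\ll\eta_*$, we have $Y/v\ll\eta_*$. So only $O(\sqrt{r+1})$ cells are non-empty. In each of them $\eta^*u^*\gg\lambda$ and $\kappa(\eta^*)\ll U^{-1/2}$. Summing \eqref{cell} gives \eqref{U2}.

\subsection{Cancellation between zeros}
If $\eta_*^2U>1$, the preceding argument loses a factor $\eta_*\sqrt U$. The next lemma recovers it. It says that the zeros cancel unless $\log x$ is close to a multiple of $\ell$.

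\begin{lemma}\label{cancel}
Use the notation \eqref{par}. Let $v=\log x\ge L$ and $k=\eta\min_{n\ge1}|\ell-v/n|$. Let
\[
W(s)=W_1\bigl(L(\sigma-1+\eta)\bigr)W_2(t),
\]
where $W_1$ and $W_2$ are smooth, supported in $[0,C]$ and $[2,T]$ respectively, and have derivatives of order $0,\dots,4$ bounded by $C$. If $\Lambda$ is large in terms of $C$, then
\[
\sum_\rho W(\rho)\frac{x^\rho}\rho\ll_CM(1+k)^{-4/3}\Delta,
\]
where $\Delta$ is the maximum of $|x^\rho/\rho|$ over the zeros within $10/L$ of the support of $W$.
\end{lemma}
\begin{proof}
By Corollary \ref{density} we may assume that $k$ is large. Put $j=v/L$. Then $\dist(v/\ell,\Z)\gg jk/\Lambda$, and in particular $jk\ll\Lambda$. Let $V=k^{2/3}$ and $r=\eps\eta/V$, with $\eps$ a small constant.

Fix a smooth $\varpi\ge0$, supported in $[-1,1]$, with $\sum_m\varpi(y-m)=1$. Split $W$ into the pieces $W^*=W\varpi(t/r-m)$. For each piece that does not vanish at all zeros, choose a zero $1+z_1$ with $W^*(1+z_1)\ne0$, and an interval $I\ni\Im z_1$. Note that $|G(z_1)|\ge1$. By Proposition \ref{large} and (F2), the pieces with $\max_{R_I}|G|\ge V$ contribute $O(M\Delta/V^2)$ in total. There are $O(M\eta/(\Lambda r))=O(M/(r\ell))$ other pieces.

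Consider one of the latter. By Cauchy's estimate, $G(z)=G(z_1)\e^{q(z)}$ on $|z-z_1|\le20r$, with $|q|\le1$ and $q(z_1)=0$. In this disc, $\zeta(1+z)=0$ is equivalent to $\ell(z-z_1)-q(z)\in2\pi\I\Z$. The number $r\ell\gg\Lambda^{1/3}$ is large. So by Rouch\'e's theorem, for $|y|\le10r$ the equation $z-z_1-q(z)/\ell=\I y$ has a unique, simple solution in the disc, namely
\[
z(y)=z_1+\I y+\Gamma(y)/\ell,\qquad \Gamma\text{ analytic},\quad|\Gamma|\le1.
\]
The piece therefore contributes $\sum_ma(2\pi m/\ell)\e^{2\pi\I mv/\ell}$, where for real $y$
\[
a(y)=W^*(1+z(y))\frac{x^{1+z_1}\e^{v\Gamma(y)/\ell}}{1+z(y)}.
\]
This function vanishes for $3r\le|y|\le5r$, and we extend it by zero. For $|y|\le5r$ we have $\Gamma^{(i)}(y)\ll_ir^{-i}$. Between consecutive zeros, $|x^{z(y)}|$ thus changes by a factor $\exp(O(jV/\Lambda))=O(1)$. It follows that $a^{(4)}\ll(j/r)^4\Delta$. Four summations by parts bound the contribution of the piece by
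\[
r\ell\Bigl(\frac j{r\ell}\Bigr)^4\Bigl(\frac\Lambda{jk}\Bigr)^4\Delta\ll r\ell\Bigl(\frac Vk\Bigr)^4\Delta.
\]
Since $V^{-2}=(V/k)^4=k^{-4/3}$, the lemma follows.
\end{proof}

\subsection{Wide regions}
Suppose that $\eta_*^2U>1$. By symmetry it suffices to treat $\gamma>0$. Put $U_i=U+i/\eta_*$ and
\[
W_{i,d}(\rho)=\varpi\bigl(\eta_*(u_\rho-U)-i\bigr)\,\varpi\bigl(U(\eta_\rho-f(U_i))-d\bigr),\qquad |i|\le\eta_*U^{2/3},\quad|d|\le U^{1/3}.
\]
For zeros within $O(1/U)$ of the support of $W_{i,d}$, we have $f(u_\rho)=f(U_i)+O(1/U)$. Hence only $d\ge-O(1)$ occurs. By \eqref{quadratic} and \eqref{Hrho}, these zeros satisfy
\[
H_\rho\ge\omega_\theta(x)+c_1i^2/(\eta_*^2U)+d-O(1)
\]
for some $c_1>0$. In the same way, a zero at which the $W_{i,d}$ do not sum to $1$ has level $\gg U^{1/3}$, and such zeros are negligible.

Apply Lemma \ref{cancel} to $W_{i,d}$, with $T=\e^{U_{i+1}}$ and $\eta=f(U_i)+(d+1)/U$. Here $\Lambda\asymp\lambda$ and $\eta=\eta_*+O(U^{-1/3}\eta_*+U^{-2/3})$. Also $\kappa(\eta_\rho)u_\rho=\kappa(\eta)\log T+O(1)$ for the zeros in question. So the sum in \eqref{explicit} is
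\[
\ll x\e^{-\omega_\theta(x)}\lambda^{2\kappa(\eta_*)-2}\Bigl(1+\sum_{d\ge-O(1)}\e^{-d}\sum_i\e^{-c_1i^2/(\eta_*^2U)}(1+k_{i,d})^{-4/3}\Bigr).
\]
For fixed $d$, the values of $\ell$ increase with $i$ in steps $\sim1/(\tau\eta_*)$. The points $v/n$ of size $\asymp U$ are $\gg U^2|f'(U)|$ apart. This spacing is $\asymp\eta_*U\ge\sqrt U$ if $\alpha>0$, and it is $U^{1-o(1)}$ if $\alpha=0$. Thus $\sum(1+k_{i,d})^{-4/3}\ll1$ over any $\lceil\eta_*\sqrt U\rceil$ consecutive values of $i$. The double sum is therefore bounded, which proves \eqref{U2}. \qed

\section{Trigonometric polynomials from cones}\label{sec:cones}
The examples in \cite{DMV,Br} multiply $s/(s-1)$ by factors, each of which introduces one chain of zeros. We use factors $1+E$ that introduce very many chains at once. The Fourier coefficients behind $E$ must have a common maximal modulus and controlled phases, and they must be much smaller at low frequencies.

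We obtain such coefficients from the cone of symmetric matrices of rank one over $\F_p$, weighted by the Legendre symbol. The Gauss sum computations are classical. See \cite{MT} for cones over finite fields, and \cite{Lu} for the self-duality of the weighted cone in dimension three.

\begin{lemma}\label{poly}
Let $p\equiv1\pmod4$ be a large prime and $T>0$. Let either $d=3$ and $D=1$ \textup{(Case I)}, or $d=6$ and $D$ an integer with $1\le D<p$ \textup{(Case II)}. Put $\delta=T/(8p)^d$. There are real trigonometric polynomials $P(w)=\sum a_\gamma\e^{\I\gamma w}$, $P_0(w)=\sum b_\gamma\e^{\I\gamma w}$ and $P_+(w)$, with frequencies in $\delta\Z$, that have the following properties, with absolute constants.
\begin{enumerate}
\item[(a)] The frequencies of $P$ satisfy $2T\le|\gamma|\le4T$. We have $|a_\gamma|\le1$, and $|a_\gamma|\le2/3$ unless $a_\gamma$ is real. There are $\gg Dp^2$ coefficients equal to $\pm1$, and $\sum|a_\gamma|^4\ll Dp^2$.
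\item[(b)] The frequencies of $P_0$ satisfy $0<|\gamma|\le T$, and $b_\gamma\ll p^{-1/2}\log p$.
\item[(c)] We have $|P|,|P_0|\le P_+\le P_0+O(\sqrt p)$. The mean of $P_+$ is $O(\sqrt p)$. For every $w'$, the mean of $P_+(w)P_+(w'-w)$ is $O(Dp)$.
\item[(d)] The polynomials $P$ and $P_0$ have primitives of size $O(p^{3/2}/T)$ in Case I and $O(p^{12}/T)$ in Case II.
\end{enumerate}
\end{lemma}
\begin{proof}
In Cases I and II respectively, put
\[
\mathbf q(t)=(1,t,t^2)\quad(t\in\F_p),\qquad \mathbf q(t)=(1,\,t_1,\,t_1t_2,\,t_2^2,\,t_1^2-t_2,\,t_2)\quad(t\in\F_p^2).
\]
Let $c$ be uniform on $\{1,\dots,(p-1)/2\}$, and let $t$ and $y\in\F_p^{d-1}$ be uniform, all independent. Let $\fm$ and $\fm'$ be the laws of $c\,\mathbf q(t)/p$ and $(c,y)/p$ on $(\mathbb R/\Z)^d$. Let $\mathfrak u$ be the uniform probability measure on $(p^{-1}\Z/\Z)^d$, so that $\fm'\le3\mathfrak u$. With $\chi$ the Legendre symbol, put $\fm_i=\chi(c)^i(\fm-\fm')$ for $i=0,1$.

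\emph{Fourier coefficients.} For $k\in\Z^d$, let $Q=k\cdot\mathbf q(t)$, a polynomial of degree at most $2$ over $\F_p$. If $Q$ is constant, then $\hat\fm_i(k)=0$. Otherwise
\[
\hat\fm_i(k)=\E_c\,\chi(c)^i\,\E_t\,\e^{-2\pi\I cQ(t)/p}.
\]
This vanishes unless an affine substitution turns $Q$ into $e_1t_1^2+\dots+e_rt_r^2+e_0$, with $r\in\{1,2\}$ and $e_1\dotsm e_r\ne0$. In that case, Gauss's evaluation gives
\[
\hat\fm_i(k)=\pm p^{-r/2}\,\E_c\,\chi(c)^{i+r}\e^{-2\pi\I ce_0/p}.
\]
Thus $\hat\fm_0(k)\ll(\log p)/p$, by the P\'olya--Vinogradov method. Also $\hat\fm_1(k)=\pm p^{-1/2}$ if $r=1$ and $e_0=0$. In all other cases $|\hat\fm_1(k)|\le(2/\pi+o(1))p^{-1/2}$.

In Case I, the value $\pm p^{-1/2}$ occurs for $p(p-1)$ classes $k$ modulo $p$. In Case II it occurs for $Q=e_1(t_1+\xi_2t_2+\xi_0)^2$, which has $k_6=e_1(1+2\xi_0\xi_2)$. This gives at least $p^2/2$ classes for each non-zero value of $k_6$.

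\emph{The convolution square.} In Case I, fix the point $X=c\,\mathbf q(t)+c'\mathbf q(t')$ and the value of $c$. Then $c'$ is determined, and $c+c'\ne0$ in $\F_p$. The equations
\[
ct+c't'=X_2,\qquad cc'(t-t')^2=X_1X_3-X_2^2
\]
have at most two solutions. So $X$ has $O(p)$ representations, and $\fm*\fm\ll\mathfrak u$.

In Case II, let $\mathbf t=(1,t_1,t_2)^{\mathsf T}$, and consider the singular matrix $X=c\,\mathbf t\mathbf t^{\mathsf T}+c'\mathbf t'\mathbf t'^{\mathsf T}$. The first five coordinates of $c\,\mathbf q(t)+c'\mathbf q(t')$ determine $X$ up to a multiple of the invertible matrix with ones on the antidiagonal. So they leave at most three choices for $X$. Each choice has $O(p)$ representations, by Case I applied to $t_1$ and to $t_2$. Hence the projection of $\fm*\fm$ to the first five coordinates is $\ll$ that of $\mathfrak u$.

\emph{Smoothing.} Let $F_n$ be the Fej\'er kernel, with coefficients $\max(0,1-|k|/n)$. Let $\mathcal K$ and $\mathcal K_+$ be the products, over the $d$ coordinates, of $2F_{2n}-F_n$ and of $2F_{2n}+F_n$. Here $n=p$, except that $n=D$ in the sixth coordinate. Then $|\mathcal K|\le\mathcal K_+$. The coefficients of $\mathcal K$ lie in $[0,1]$, and they equal $1$ when every $|k_i|\le n$. Define
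\[
W=\sqrt p\,\fm_1*\mathcal K,\qquad W_0=\sqrt p\,\fm_0*\mathcal K_+,\qquad W_+=\sqrt p\,(\fm+\fm')*\mathcal K_+.
\]
Since $\mathfrak u*\mathcal K_+\ll1$, we have $|W|,|W_0|\le W_+\le W_0+O(\sqrt p)$. The preceding paragraphs give $W_+*W_+\ll Dp$.

Let $b=8p$ and $\mathbf b=(1,b,\dots,b^{d-1})$. The map $k\mapsto k\cdot\mathbf b$ is injective on $\max|k_i|<2p$, and it is bounded there by $b^d/2$. With $\mathbf y=\delta w\mathbf b/(2\pi)$, put
\[
P(w)=2W(\mathbf y)\cos(3Tw),\qquad P_0(w)=2W_0(\mathbf y),\qquad P_+(w)=2W_+(\mathbf y).
\]
This gives (b), (c), and all of (a) except the fourth moment. By Parseval's identity, $\sum|a_\gamma|^4$ is the mean square of the periodic convolution of $P$ with itself. By (c), this is $O(Dp\cdot p)$.

\emph{Primitives.} In Case II we integrate termwise. In Case I we have $\fm\ll p\,\mathfrak u$, so $P\ll p^{3/2}$. The bound for $P$ then follows from Bohr's inequality, as all its frequencies exceed $T$ in modulus.

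All frequencies of $W_0$ have $k_3\ne0$. Let $\mathcal I$ denote convolution in $y_3$ with $\frac12-\{y_3\}$, which inverts $\partial_3$ on such polynomials. The projection of $\fm$ to the first two coordinates is $\ll$ that of $\mathfrak u$, so $\mathcal IW_0\ll\sqrt p$. By Bernstein's inequality, the operator $\mathcal J=b^{-2}\mathcal I(\partial_1+b\partial_2)$ has norm at most $\pi p(1+b)/b^2<1/2$ on polynomials of degree $<2p$ in each variable. Hence $b^{-2}\sum_{r\ge0}(-\mathcal J)^r\mathcal IW_0\ll\sqrt p/b^2$ is a primitive of $W_0$ in the direction $\mathbf b$. So $P_0$ has a primitive of size $O(\sqrt p/(\delta b^2))=O(p^{3/2}/T)$.
\end{proof}

\section{Proof of Theorem \ref{lower}}\label{sec:lower}
We use Case I of Lemma \ref{poly} for part (1), and Case II for parts (2) and (3). Unless indicated otherwise, constants depend only on $f$ and $\theta$.

\subsection{The setup}
For a large parameter $u$, put $T=\e^u$, $\eta=f(u)$, $\lambda=\eta u$, and $v=v_\theta(u)$. Define $\ell$ by
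\[
(\tau+2\eta)\ell=u-R,\qquad R=\frac2\eta\ \text{ in Case I},\qquad R=\frac{50}\tau\Bigl(\frac1\eta+\eta u\Bigr)\ \text{ in Case II}.
\]
Then $\ell\sim u/\tau$, and $\eta R\ll1$ under the respective hypotheses. The quotient $n=v/\ell\asymp1/(u|f'(u)|)$ is continuous in $u$, tends to infinity, and is at most $u^2$. We restrict to those $u$ for which $n$ is an even integer.

Put $K=3\log n$ and $B=K\eta$, so that $B\ell\asymp K\lambda$. In Case II, let $D=\lceil B\ell\rceil$. With a small constant $\eps_0$, choose a prime $p\equiv1\pmod4$ such that
\begin{equation}\label{p}
\tfrac12\eps_0\le B\ell\,\e^{-\eta\ell}\sqrt p\le\eps_0.
\end{equation}
Since $\lambda\ge2\log_2u$, we have $B\ell\le\e^{(1/2+o(1))\lambda}$. Hence $p\ge\e^{(1-o(1))\lambda}$ is large, and $D<p$. Also $p\le\e^{2\eta\ell}=T^{o(1)}$, so $\delta=T^{1-o(1)}$.

Fix a Schwartz function $\Psi$ such that $\hat\Psi$ is even, compactly supported, non-increasing on $[0,\infty)$, and equal to $1$ on $[-3,3]$. Fix an even smooth function $0\le\vartheta\le1$, supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. Put
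\[
g_0(w)=B\Psi(Bw)\e^{-(Bw)^2/K},\qquad g(w)=\Bigl(1-\frac1n\Bigr)g_0(w)\vartheta(\eta w),\qquad g_+(w)=\frac{CB\,\vartheta(\eta w)}{1+(Bw)^2},
\]
with the constant $C$ so large that $|g|\le g_+$.

We have $\hat g_0(t)=\E\,\hat\Psi(t/B-Z)$, where $Z$ is a centered Gaussian of variance $2/K$. So $\hat g_0$ is even, non-increasing on $[0,\infty)$, and takes values in $[0,1]$. Moreover
\begin{equation}\label{ghat}
\hat g_0(t)\ge1-2n^{-3}\quad(|t|\le B),\qquad \hat g=(1-1/n)\hat g_0+O(n^{-3}).
\end{equation}
With $P$ and $P_0$ from Lemma \ref{poly}, define
\[
\phi(\ell+w)=\e^{-\eta(\ell+w)}\bigl(g(w)P(w)+g_+(w)P_0(w)\bigr),\qquad E(z)=\int\phi(w)\e^{-zw}\dif w.
\]
The function $\phi$ is supported in $[\ell-2/\eta,\ell+2/\eta]\subset[0.9\ell,1.1\ell]$.

We carry this out along a sequence $u_1<u_2<\dotsb$, and we attach the index $k$ to the objects belonging to $u_k$. We require that $u_1$ is large and that $\ell_{k+1}\ge4v_k$. Further growth conditions are imposed below, each involving only the earlier stages. The system is defined by
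\[
\dif\mu(w)=\Bigl(\frac{1-\e^{-w}}w+\sum_k\sum_{j\ge1}\frac{(-1)^{j-1}}j\phi_k^{*j}(w)\Bigr)\dif w,\qquad \zeta(s)=\frac s{s-1}\prod_k\bigl(1+E_k(s-1)\bigr).
\]

\subsection{Positivity}
The function $B/(1+(Bw)^2)$ changes by a bounded factor over one period $2\pi/\delta$. So Lemma \ref{poly}(c) and \eqref{p} give
\[
\phi\ge-O(\eps_0/\ell),\qquad \|\phi\|_1\ll\frac{\eps_0}{B\ell},\qquad \|\phi*\phi\|_\infty\ll\e^{-2\eta\ell}BDp\ll\frac{\eps_0^2}\ell.
\]
We have $\|\phi^{*j}\|_\infty\le\|\phi*\phi\|_\infty\|\phi\|_1^{j-2}$, and $\phi^{*j}(w)=0$ for $w>1.1j\ell$. Therefore
\begin{equation}\label{tail}
\sum_{j\ge2}|\phi^{*j}(w)|\ll\eps_0\ell^{-1}\e^{-w/\ell}.
\end{equation}
The $\ell_k$ are lacunary, so $\sum_k\ell_k^{-1}\e^{-w/\ell_k}\ll1/w$. The double sum in the definition of $\mu$ is thus $\ge-O(\eps_0/w)$, and it vanishes for $w\le1$. Hence $\mu\ge0$ if $\eps_0$ is small enough.

\subsection{The integers}
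Let $N_k$ be the counting function that belongs to the product truncated after $k$ factors, so that $N_0(x)=x$ for $x\ge1$. Let $\dif\mathcal H_k$ be the finite, compactly supported measure with Mellin transform $\prod_{i\le k}(1+E_i(s-1))$. Then
\[
N_k(x)-N_{k-1}(x)=\int S_k(x/y)\dif\mathcal H_{k-1}(y),\qquad S(x)=x\int_{-\infty}^{\log x}\phi(w)\dif w.
\]
For all $x>0$ we have $|S(x)-E(0)x|\le\epsilon x^\theta$, where
\[
\epsilon=\e^{\tau(\ell+2/\eta)}\sup_w\Bigl|\int_w^\infty\phi\,\Bigr|.
\]
The functions $\e^{-\eta w}g$ and $\e^{-\eta w}g_+$ have total variation $O(B)$. Integrate by parts, and use Lemma \ref{poly}(d) and \eqref{p}. In Case I this gives $\epsilon\ll\e^{\tau\ell+2/\eta}p/(\ell T)\le1/\ell$. In Case II it gives $\epsilon\ll u\e^{-R/2}$, and there $R\ge\sqrt u$.

In both cases $\epsilon\to0$ as $u\to\infty$. We may therefore require $\epsilon_k\int|\dif\mathcal H_{k-1}|\le2^{-k}$. Summing over $k$ gives \eqref{A}, with $A=\prod_k(1+E_k(0))>0$.

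\subsection{The zero-free region}
For $z=-\eta+\xi+\I t$ with $|\xi|\le2$, we have
\begin{equation}\label{Eformula}
E(z)=\e^{-(\xi+\I t)\ell}\Bigl(\sum_\gamma a_\gamma\hat g(t-\gamma-\I\xi)+\sum_\gamma b_\gamma\hat g_+(t-\gamma-\I\xi)\Bigr).
\end{equation}
The $m$-th derivatives of $g$ and $g_+$ have $L^1$ norm $O_m(u^m)$. So the terms with $|t-\gamma|\ge\delta/2$ contribute $O((T+|t|)^{-10})$ to $E(z)$ in total. At most one other term is present, and none if $|t|\le\delta/2$. In particular, the product for $\zeta$ converges locally uniformly for $0\le\sigma\le2$.

On $\Re z=-\eta$, \eqref{ghat} and Lemma \ref{poly} give $|E|\le1-1/(2n)$. By the maximum principle, this bound holds throughout $\Re z\ge-\eta$. So $1+E(s-1)$ has no zeros in the region \eqref{Z} with $|t|\ge T$. Nor has it any with $|t|\le\delta/2$.

Finally let $\delta/2\le|t|\le T$. Then $f(\log|t|)-\eta\ll|f'(u)|\log p=o((\log p)/\ell)$. For $\eta-f(\log|t|)\le\xi\le0$, only a coefficient $b_\gamma$ can contribute a main term to \eqref{Eformula}, and we get $E\ll p^{-1/2+o(1)}$. Hence \eqref{Z} holds.

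\subsection{The oscillation of $\psi$}
Fix a stage $k$, and drop the index. Let $v'=v\pm1/(2T)$ and $x=\e^{v'}$. We compute $\psi(x)=\int_0^{v'}w\e^w\dif\mu(w)$.

The first term of $\mu$ gives $x-\log x-1$, and the later stages give nothing. By \eqref{tail}, the earlier stages give $O(x^{1-\eps})$, where $\eps>0$ and the constant depend on those stages only. This is negligible if $u_k$ is large enough. In stage $k$ itself, the terms with $j<n/2$ give $O(x^{0.6})$, and those with $j>2n$ vanish.

For $n/2\le j\le2n$, Fourier inversion on the line $z=-\eta+\I t$ gives
\[
\int_0^{v'}w\e^w\phi^{*j}(w)\dif w=\frac1{2\pi}\int E(z)^jx^{1+z}\Bigl(\frac{v'}{1+z}-\frac1{(1+z)^2}\Bigr)\dif t.
\]
Insert \eqref{Eformula}, and divide by $v'x^{1-\eta}$. The $O(p^6)$ frequencies of $P_0$ contribute $O(p^6\delta^{-1}p^{-j/3}B)=O(B/T)$, since $j$ is large. Near a frequency $\gamma$ of $P$, we replace the last bracket by $v'/(\I\gamma)$, at a total cost of $O(T^{-3/2})$. Thus
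\begin{equation}\label{jth}
\int_0^{v'}w\e^w\phi^{*j}(w)\dif w=v'x^{1-\eta}\Bigl(g^{*j}(v'-j\ell)\sum_\gamma a_\gamma^j\frac{\e^{\I\gamma(v'-j\ell)}}{\I\gamma}+O\Bigl(\frac BT\Bigr)\Bigr).
\end{equation}

First let $j=n$, which is even. By \eqref{ghat}, $g^{*n}(\pm1/(2T))\gg B$. A pair of frequencies $\gamma,-\gamma$ with $\gamma>0$ and $a_\gamma$ real contributes $\pm2a_\gamma^n\sin(\gamma/(2T))/\gamma$ to the sum, and here $1\le\gamma/(2T)\le2$. The non-real coefficients contribute $O((2/3)^nDp^2/T)$. By Lemma \ref{poly}(a), the outer bracket in \eqref{jth} has the sign $\pm$ and modulus $\gg BDp^2/T$.

Now let $j\ne n$. The sum over $\gamma$ is $O(Dp^2/T)$. The function $\hat g_0^{\,j}$ has total variation at most $2$, so $g_0^{*j}(y)\ll1/|y|$. By \eqref{ghat} and $\int(\hat g^2+\hat g_0^2)\ll B$, it follows that $g^{*j}(y)\ll1/|y|+Bn^{-2}$. Hence
\[
\sum_{\substack{n/2\le j\le2n\\ j\ne n}}|g^{*j}(v'-j\ell)|\ll\frac{\log n}\ell+\frac Bn\ll B\Bigl(\frac1\lambda+\frac1n\Bigr)=o(B).
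\]

The terms \eqref{jth} enter $\psi(x)$ with the weights $(-1)^{j-1}/j$, whose moduli are $\asymp1/n$. So the term $j=n$ dominates, and
\[
\mp\frac{\psi(x)-x}x\gg\e^{-\eta v}\,\frac{\ell BDp^2}T\asymp\frac D{(B\ell)^3}\,\e^{-\eta v-u+4\eta\ell}.
\]
Here $4\eta\ell=\kappa(\eta)(u-R)=\kappa(\eta)u+O(1)$. Also $u=u_\theta(\e^v)$, so the exponential is $\asymp\e^{-\omega_\theta(x)}$. Finally $B\ell\ll\lambda(x)\log_2x$, while $D=1$ in Case I and $D\asymp B\ell$ in Case II. This proves parts (1) and (2).

\subsection{Passing to a discrete system}
Suppose that $\theta>1/2$ and $f(u)=o(u^{-1/2})$. Then $R/\sqrt u\to\infty$. Let $\zeta_k$ be the product truncated after $k$ factors. We add the growth condition
\[
\e^{-R_k/3}\sup_{\sigma=\theta}|\zeta_{k-1}(s)|\le2^{-k}.
\]

By (F1), $\Pi(x)\ll x/\log x$. The theorem of Broucke and Vindas \cite[Theorem 1.2]{BV} then provides generalized primes $\MP=(p_j)$ whose counting function is $\Pi(x)+O(1)$, and which satisfy
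\[
\sum_{p_j\le x}p_j^{-\I t}-\int_1^xy^{-\I t}\dif\Pi(y)\ll\sqrt x+\sqrt{\frac{x\log(|t|+1)}{\log(x+1)}}\qquad(x\ge1,\ t\in\mathbb R).
\]
From here on, constants may depend on the whole system. As in \cite[\S5.6]{Br}, partial summation gives
\[
\psi_\MP(x)=\psi(x)+O(\sqrt x\log x),\qquad \zeta_\MP=\zeta\,\e^{\mathcal Z}.
\]
Here $\mathcal Z$ is analytic for $\sigma>1/2$, and $\mathcal Z\ll_\eps\sqrt{\log(|t|+2)}$ for $\sigma\ge1/2+\eps$. So \eqref{Z} and the oscillation carry over to $\MP$.

It remains to verify \eqref{A}. Insert $\zeta(s)=\zeta_0(s)+\sum_k\zeta_{k-1}(s)E_k(s-1)$ into
\[
\int_x^{x+1}N_\MP(y)\dif y=\frac1{2\pi\I}\int_{\sigma=2}\zeta(s)\e^{\mathcal Z(s)}\frac{(x+1)^{s+1}-x^{s+1}}{s(s+1)}\dif s.
\]
The last factor is $O(\min(x^\sigma/|s|,x^{\sigma+1}/|s|^2))$. Move the term with $\zeta_0$ to a line $1/2<\sigma<\theta$, where it is $O(x^\theta)$. Move the other terms to $\sigma=\theta$.

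On that line, the main term of \eqref{Eformula} is $\ll\e^{\tau\ell+2/\eta}u^{O(1)}(1+|t-\gamma|)^{-2}$. Therefore, for large $k$,
\[
\int_{\sigma=\theta}\bigl|E_k(s-1)\e^{\mathcal Z(s)}\bigr|\frac{\dif t}{|s|}\ll\e^{\tau\ell+2/\eta+O(\sqrt u)}\frac{p^{12}}T+\frac1T\ll\e^{-R_k/3}.
\]
By the growth condition, these terms sum to $O(x^\theta)$. The residues at $s=1$ add up to $A\e^{\mathcal Z(1)}(x+\frac12)$. As $N_\MP$ is monotone, we conclude that $N_\MP(x)=A\e^{\mathcal Z(1)}x+O(x^\theta)$. This proves part (3). \qed

\end{document}
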